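# THE APPROXIMATION THRESHOLD FOR OPTIMAL CONTROL OF CLOSED QUEUEING NETWORKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider routing and sequencing in a closed multiclass queueing network with exponential service times, with long-run weighted throughput as the criterion. Papadimitriou and Tsitsiklis [*Math. Oper. Res.* **24** (1999) 293–305] showed that exact optimization in this setting is EXP-complete. We determine how well the optimum can be approximated in communicating networks, where no routing step is irreversible. With preemption the threshold is exactly 1/2. A linear program gives the optimum within a factor of two, whatever the numbers of servers, classes and jobs, and a processor-sharing policy with holding times attains this guarantee up to any ε. Any better constant is NP-hard, even when all routes are fixed cycles. For networks that are not communicating, an explicit policy attains 1/3. Without preemption, a communicating network with $I$ servers can be approximated within a factor $I$, and a factor $I^{1-\varepsilon}$ is NP-hard.

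## 1. Introduction.

Closed queueing networks model systems in which a fixed stock of pallets, vehicles or processes circulates among shared servers. The basic control problem is to route and sequence the jobs so as to maximize a weighted sum of throughputs. Papadimitriou and Tsitsiklis [16] proved that this problem is complete for exponential time. Their theorem concerns the exact optimum, and leaves open whether it can be approximated with a guarantee that does not deteriorate as the network grows.

Much of the literature fixes the network and lets the population tend to infinity. Harrison and Wein [9] derived policies from a Brownian approximation, and Paschalidis, Su and Caramanis [17] gave policies that reach the bottleneck throughput in the limit. For finite populations, the mathematical programs of [4, 13] bound the achievable performance. The closest approximation guarantee that we know is due to Banerjee, Freund and Lykouris [2]. For vehicle-sharing networks with $N$ interchangeable vehicles and $I$ stations, they combine a flow relaxation with a product form and obtain the ratio $N/(N+I-1)$. Guha, Munagala and Shi [8] obtained constant factors for certain restless bandits, the other problem treated in [16]. We know of no earlier constant factor for general multiclass closed networks, nor of a hardness result for approximating them.

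The difficulty is that every job may have its own route, so that no population is large. We too use a flow relaxation and a product form. What makes them work here is an estimate for networks with arbitrarily many types of jobs: a server with utilization $\rho$ holds at most $\rho/(1-\rho)$ jobs on average. For a single type, this comparison with the open network goes back to Zahorjan [21] and Whitt [20]. We derive it from the log-concavity of the integrand in the representation of McKenna and Mitra [15]. We then slow the jobs down, by suitably chosen holding times, until no server is busy more than half of the time. The estimate shows that each job still receives essentially half of its planned throughput.

The loss of one half cannot be avoided by any efficient method unless P = NP. To prove this we encode a constraint satisfaction problem of Chan [5] in the relative phases of jobs that move slowly around cycles.

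Section 2 sets up the model. Section 3 introduces the relaxation and the policy. The four main results, Theorems 4.1–4.4, are stated in Section 4, where the performance guarantees are also proved. Section 5 contains the choice of holding times and the two hardness proofs. Two standard lemmas are verified in the Appendix.

## 2. The closed network.

2.1. *Queueing network model.* There are $I$ servers and finitely many job classes. A job of class $k$ needs an exponential amount of service, with mean $m_k>0$, from server $s(k)$. On completion a reward $w_k\ge0$ is collected and the controller chooses an action $u$ from a finite set $U_k$. The job then joins class $l$ with probability $P(k,u,l)$, where $\sum_lP(k,u,l)=1$. Initially there are $N_k$ jobs in class $k$. All data are rational and written in binary.

Some of the results use the following condition.

ASSUMPTION 2.1 (Communicating network). The classes are partitioned into *chains*. No action takes a job out of its chain. Within a chain, every class can be reached from every other with positive probability under suitable actions.

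Under Assumption 2.1 we write $N(r)$ for the number of jobs in chain $r$, and we delete empty chains. The assumption holds if every job follows a fixed cyclic route, in which case the only decisions are sequencing decisions.

2.2. *Scheduling control.* A policy chooses the routing actions and assigns to every job a nonnegative service rate. The rates of the jobs at one server sum to at most 1. Decisions may depend on the past and on independent randomization, and servers may idle.

Let $D_k(t)$ be the number of class $k$ completions, and $B_k(t)$ the service devoted to class $k$, up to time $t$. Then $D_k-B_k/m_k$ is a martingale. Thus, for every bounded predictable process $H$,

$$
\mathbb E\int_0^T H\,dB_k=m_k\,\mathbb E\int_0^T H\,dD_k. \tag{2.1}
$$

A policy is *nonpreemptive* if every service, once started, runs at rate 1 until it is completed.

2.3. *The reward function.* The value of a policy is

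$$
\liminf_{T\to\infty}\frac1T\,\mathbb E\sum_kw_kD_k(T).
$$

We denote by $J^*$ the supremum of this quantity over all policies, and by $J^*_{\rm np}$ the supremum over nonpreemptive policies. To approximate $J^*$ with ratio $\beta\le1$ means to compute a number in $[\beta J^*,J^*]$.

## 3. The fluid control problem.

For a vector $x=(x(k,u))\ge0$, put $x_k=\sum_ux(k,u)$ and

$$
(\Delta x)_l=\sum_{k,u}x(k,u)P(k,u,l)-x_l .
$$

We call $x$ a *flow* if $\Delta x=0$. A flow defines a routing rule: after a class $k$ service with $x_k>0$, choose $u$ with probability $x(k,u)/x_k$. The vector $(x_k)$ is invariant for the resulting Markov chain. Hence its support is a union of closed irreducible sets, which we call the *components* of $x$.

DEFINITION 3.1 (Fluid control problem). Let $L$ be the maximum of $\sum_kw_kx_k$ over flows $x$ and vectors $z\ge0$ such that

$$
\sum_{k:s(k)=i}m_kx_k\le1\quad\text{for every server } i, \tag{3.1}
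$$

$$
m_kx_k\le N_k+(\Delta z)_k\quad\text{for every class } k. \tag{3.2}
$$

This is a linear program of polynomial size. The variable $z$ describes an initial repositioning of the jobs, as in the linear program of Hordijk and Kallenberg [11] for Markov decision chains.

3.1. *Reduction for communicating networks.* Under Assumption 2.1, the entries of $\Delta z$ sum to zero over each chain. For $\omega>0$, let $L_\omega$ be the maximum of $\sum_kw_kx_k$ over flows that satisfy (3.1) and

$$
\sum_{k\in r}m_kx_k\le N(r)/\omega\quad\text{for every chain } r. \tag{3.3}
$$

Summing (3.2) over a chain shows that $L\le L_1$. The parameter $\omega$ compares the actual population with the population that the fluid solution needs.

3.2. *The policy.* Select jobs $j=1,\dots,n$. The remaining jobs are never served. Give job $j$ a number $\tau_j>0$ and a flow $x^j$ that has a single component, containing the current class of the job.

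DEFINITION 3.2 (Control policy). Job $j$ is routed by the rule of $x^j$. Before each of its services it is held, unserved, for an independent exponential time with mean $h_j=\tau_j/\sum_kx^j_k$. Each server shares its capacity equally among those of its jobs that are not being held.

The performance of this policy depends on the loads

$$
a_{ij}=\sum_{k:s(k)=i}m_kx^j_k .
$$

For $p\in\mathbb R_+^I$, define

$$
g_j(p)=\tau_j+\sum_ia_{ij}p_i,\qquad
Z=\int_{\mathbb R^I_+}e^{-\sum_ip_i}\prod_{j}g_j(p)\,dp. \tag{3.4}
$$

Let $\mu$ be the probability measure whose density is the integrand in (3.4) divided by $Z$. Let $Z_{-j}$ be the same integral with the factor $g_j$ omitted, and set

$$
\theta_j=\frac{Z_{-j}}{Z}=\int\frac{d\mu}{g_j},\qquad \rho_i=\sum_ja_{ij}\theta_j. \tag{3.5}
$$

Lemma 4.6 below shows that job $j$ realizes the flow $\theta_jx^j$. Thus $\rho_i$ is the utilization of server $i$.

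## 4. Optimality of the factor one half.

The first two results bound the optimal value from above and from below.

THEOREM 4.1. *In every network, $J^*_{\rm np}\le J^*\le L$.*

THEOREM 4.2. (a) *Under Assumption 2.1, for every $\omega>0$,*

$$
J^*\ge\frac{\omega}{1+\omega}L_\omega .
$$

*In particular, $L/2\le J^*\le L$. For every $\varepsilon\in(0,1)$, some policy as in Definition 3.2 earns at least $(1-\varepsilon)\frac{\omega}{1+\omega}L_\omega$. For $\omega=1$, its parameters can be computed, with probability at least $1-\varepsilon$, in time polynomial in the input size and $1/\varepsilon$.*

(b) *In every network, $J^*\ge L/3$. A policy with this guarantee is obtained explicitly from an optimal solution of the fluid control problem.*

Thus $L/2$ is a polynomial-time approximation with ratio $1/2$ for communicating networks. The next result shows that this ratio is the best possible.

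THEOREM 4.3. *For every fixed $\varepsilon>0$, it is NP-hard to approximate $J^*$ with ratio $1/2+\varepsilon$, even if every job follows a fixed cyclic route.*

THEOREM 4.4. *Under Assumption 2.1, $L/I\le J^*_{\rm np}\le L$. For every fixed $\varepsilon>0$, it is NP-hard to approximate $J^*_{\rm np}$ with ratio $I^{-1+\varepsilon}$, even if every job follows a fixed cyclic route.*

REMARK 4.5. (a) With preemption, phase-type service times are covered by making each phase a class.

(b) Without Assumption 2.1, our results place the threshold in $[1/3,1/2]$. We do not determine it.

(c) The reduction for Theorem 4.4 uses mean service times whose ratios are exponential in $I$.

*Outline of the proofs.* Theorem 4.1 follows by averaging over time. For Theorem 4.2(a), Lemma 4.8 bounds the speed $\theta_j$ of each job from below in terms of the utilizations of the servers that it visits. Theorem 4.9 then gives holding times under which all jobs are close to prescribed speeds. In part (b) the jobs are committed at random to different components, and we control the average effect of these commitments by induction on the number of jobs. Theorems 4.3 and 4.4 are proved in Section 5.

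We begin with two lemmas whose proofs are in the Appendix. The first is the classical product form [3, 12], written in the integral form of [15].

LEMMA 4.6. *Under the policy of Definition 3.2, the network is an irreducible finite Markov chain, and job $j$ completes class $k$ services at long-run rate $\theta_jx_k^j$.*

LEMMA 4.7. *Let $z\ge0$ and suppose that $y_k=N_k+(\Delta z)_k\ge0$ for all $k$. There is a rule, applied to the jobs independently, under which each job stops after finitely many services almost surely, and the expected number of jobs that stop in class $k$ is $y_k$.*

PROOF OF THEOREM 4.1. Fix a policy. Let $d(t)$ be the vector whose $(k,u)$ entry is the expected number of class $k$ completions up to time $t$ that are followed by action $u$. The expected population of class $k$ at time $t$ is $N_k+(\Delta d(t))_k$. Put

$$
x^T=\frac{d(T)}T,\qquad z^T=\frac1T\int_0^Td(t)\,dt .
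$$

The population is bounded, so $\Delta x^T\to0$. By (2.1), $m_kx^T_k=\mathbb EB_k(T)/T$. Hence $x^T$ satisfies (3.1). Since no job is served at a rate above 1, the pair $(x^T,z^T)$ satisfies (3.2).

The vectors $x^T$ and $\Delta z^T$ are bounded. The cone $\{\Delta z:z\ge0\}$ is finitely generated, and therefore closed. Every limit point of $x^T$ is thus feasible in Definition 3.1 for some $z$. The result follows. □

The following estimate is the reason why the guarantee does not depend on the size of the network.

LEMMA 4.8. *For every server $i$, we have $\rho_i<1$ and $\int p_i\,d\mu\le1/(1-\rho_i)$. Consequently,*

$$
\frac1{\theta_j}\le\tau_j+\sum_i\frac{a_{ij}}{1-\rho_i}. \tag{4.1}
$$

PROOF. Each $g_j$ is positive and affine, so the density of $\mu$ is log-concave. By Prékopa's theorem [18], so is the marginal density $f$ of $p_i$. Moreover, $f(t)$ is $e^{-t}$ times a polynomial that is positive on $[0,\infty)$. Differentiating the integrand of (3.4) gives

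$$
f(0)=-\int_0^\infty f'(t)\,dt=\int\Big(1-\sum_j\frac{a_{ij}}{g_j}\Big)d\mu=1-\rho_i .
$$

In particular, $\rho_i<1$.

Log-concavity implies that $f(t+s)/f(t)\le f(s)/f(0)$ for $s,t\ge0$. Integrating over $s$, we get

$$
\mu(p_i>t)\le f(t)/f(0).
$$

Integrating this over $t$ gives $\int p_i\,d\mu\le1/f(0)$. Finally, Jensen's inequality and (3.5) give $1/\theta_j\le\int g_j\,d\mu$, which proves (4.1). □

In the product form, $\int p_i\,d\mu-1$ is the mean number of jobs in service at server $i$. Lemma 4.8 is therefore the queue-length estimate described in the Introduction.

The next result is proved in Section 5.

THEOREM 4.9. *Suppose that $\bar\rho_i=\sum_ja_{ij}<1$ for all $i$, and that*

$$
\sum_i\frac{a_{ij}}{1-\bar\rho_i}\le1\quad\text{for all } j. \tag{4.2}
$$

*For every $\varepsilon\in(0,1/6)$, there is $\tau\in[\varepsilon,3]^n$ such that $\theta_j\ge1-6\varepsilon$ for all $j$. It can be found, with probability at least $1-\varepsilon$, in time polynomial in the size of $(a_{ij})$ and in $1/\varepsilon$.*

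PROOF OF THEOREM 4.2. (a) Let $x$ be optimal for $L_\omega$. Choosing all actions uniformly makes the routing irreducible in each chain. A small multiple $x^0$ of the resulting invariant flow satisfies (3.1) and (3.3), and has all entries positive. Put $x'=(1-\varepsilon)x+\varepsilon x^0$. This flow is feasible, its components are the chains, and its reward is at least $(1-\varepsilon)L_\omega$.

Select $n_r=\min\{N(r),\lceil\omega I\rceil\}$ jobs from chain $r$. By (3.1) and (3.3),

$$
\sum_{k\in r}m_kx'_k\le\min\{I,N(r)/\omega\}\le n_r/\omega .
$$

For a selected job $j$ in chain $r$, let $x^j$ be the restriction of $x'$ to $r$, multiplied by $\omega/((1+\omega)n_r)$. Then

$$
\bar\rho_i\le\frac{\omega}{1+\omega},\qquad\sum_ia_{ij}\le\frac1{1+\omega},
$$

so (4.2) holds. By Theorem 4.9 and Lemma 4.6, the policy earns at least

$$
(1-6\varepsilon)(1-\varepsilon)\frac{\omega}{1+\omega}L_\omega .
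$$

Replace $\varepsilon$ by $\varepsilon/7$. For $\omega=1$, at most $I$ jobs are selected from each chain, so the computation takes polynomial time. Letting $\varepsilon\to0$ gives the bound on $J^*$.

(b) Let $(x,z)$ be optimal in Definition 3.1, and put $y_k=N_k+(\Delta z)_k$. First apply the rule of Lemma 4.7 until all jobs have stopped. For a component $\Gamma$ of $x$, the expected number of jobs that stop in $\Gamma$ is

$$
n_\Gamma=\sum_{k\in\Gamma}y_k\ge\sum_{k\in\Gamma}m_kx_k>0 .
$$

If job $j$ stops in $\Gamma$, let $x^j$ be the restriction of $x$ to $\Gamma$, divided by $n_\Gamma$. If it stops outside the support of $x$, put $x^j=0$ and never serve it again. The random flows $x^j$ are independent, and

$$
\sum_j\mathbb E x^j=x,\qquad\sum_ia_{ij}\le1,\qquad\sum_j\mathbb Ea_{ij}\le1 . \tag{4.3}
$$

Now use Definition 3.2 with $\tau_j=2-\sum_ia_{ij}$. A job with $x^j=0$ contributes a constant factor to (3.4), which has no effect on the other jobs.

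For a set $S$ of jobs, define $\mu^S$ and $\theta^S_j$ using only the factors $g_j$ with $j\in S$, and put $M_i^S=\int p_i\,d\mu^S$. We have $d\mu^S/g_j=\theta_j^S\,d\mu^{S\setminus j}$. This identity and an integration by parts give the mean value equations of [19]:

$$
M_i^S=1+\sum_{j\in S}a_{ij}\theta_j^SM_i^{S\setminus j},\qquad
\frac1{\theta_j^S}=2+\sum_ia_{ij}\big(M_i^{S\setminus j}-1\big). \tag{4.4}
$$

In particular, $M_i^S\ge1$, and hence $\theta_j^S\le1/2$.

We claim that $\mathbb EM_i^S\le2$ for all $S$. For the empty set, $M_i^S=1$. In general, $M_i^{S\setminus j}$ is independent of $x^j$. So (4.3), (4.4) and induction on $|S|$ give

$$
\mathbb EM_i^S\le1+\tfrac12\sum_{j\in S}\mathbb Ea_{ij}\;\mathbb EM_i^{S\setminus j}\le2 .
$$

The second equation in (4.4), with Jensen's inequality, now yields

$$
\mathbb E[\theta_j\mid x^j]\ge\frac{1}{2+\sum_ia_{ij}}\ge\frac13 .
$$

By Lemma 4.6, Fatou's lemma and (4.3), the policy earns at least

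$$
\sum_j\mathbb E\Big[\theta_j\sum_kw_kx_k^j\Big]\ge L/3. \qquad\square
$$

## 5. Proofs of Theorems 4.9, 4.3 and 4.4.

We use three results from the literature. The first concerns sampling.

THEOREM 5.1 (Applegate and Kannan [1]; see also [7]). *Suppose that a positive density on $[0,B]^I$ can be evaluated up to a constant factor, and that its logarithm is concave and $\Lambda$-Lipschitz. Then it can be sampled within total variation distance $\eta$ in time polynomial in $I,B,\Lambda$ and $1/\eta$.*

For the second, fix a prime $q\ge3$ and let

$$
C=\{(\alpha+\beta l)_{l\in\mathbb Z_q}:\alpha,\beta\in\mathbb Z_q\}\subset\mathbb Z_q^q .
$$

This is a subgroup of size $q^2$ that contains the all-ones vector $\mathbf 1$. Any two coordinates of a uniform element of $C$ are independent and uniform.

An instance of Max-$C$ consists of a set $\mathcal V$ of variables and a list of constraints $e$, with positive weights $\pi_e$ that sum to 1. Constraint $e$ specifies distinct variables $v_{e,l}$ and constants $b_{e,l}\in\mathbb Z_q$, for $l\in\mathbb Z_q$. For an assignment $\sigma:\mathcal V\to\mathbb Z_q$, write

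$$
\sigma(e)=\big(\sigma(v_{e,l})-b_{e,l}\big)_{l\in\mathbb Z_q}.
$$

THEOREM 5.2 (Chan [5]). *For fixed $q$ and $\eta>0$, it is NP-hard to distinguish between the following cases, where $e$ is drawn according to $\pi$.*

(Y) *For some $\sigma$, $\mathbb P(\sigma(e)\in C)\ge1-\eta$.*

(N) *For every $\sigma$, the law of $\sigma(e)$ is within total variation distance $\eta$ of the uniform law on $\mathbb Z_q^q$.*

In [5] the second case is expressed by saying that every nontrivial character has arbitrarily small bias. Since $q$ is fixed, Fourier inversion gives (N).

THEOREM 5.3 (Zuckerman [22], following Håstad [10]). *For every $\varepsilon>0$, it is NP-hard to approximate the independence number of an $n$-vertex graph within a factor $n^{1-\varepsilon}$.*

PROOF OF THEOREM 4.9. Start with $\tau_j=\varepsilon$ for all $j$, and put $\delta=\varepsilon/2$. At each step obtain estimates $\hat\theta_j$ with $|\hat\theta_j-\theta_j|\le\varepsilon$, and make one of the following moves if possible:

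- if $\hat\theta_j>1-\varepsilon$ for some $j$, increase $\tau_j$ by $\delta$;
- if $\hat\theta_j<1-5\varepsilon$ and $\tau_j>\varepsilon$ for some $j$, decrease $\tau_j$ by $\delta$.

Since $\theta_j\le1/\tau_j$, the vector $\tau$ stays in $[\varepsilon,3]^n$.

Suppose that no move is possible. Then $\theta_j\le1$ for all $j$, so $\rho_i\le\bar\rho_i$. If $\tau_j>\varepsilon$, then $\theta_j\ge1-6\varepsilon$. If $\tau_j=\varepsilon$, then (4.1) and (4.2) give $\theta_j\ge1/(1+\varepsilon)$. Thus $\tau$ has the required property.

To count the moves, let

$$
F(\tau)=\log Z-(1-3\varepsilon)\sum_j\tau_j .
$$

Changing $\tau_j$ by $\pm\delta$ multiplies $Z$ by exactly $1\pm\delta\theta_j$. An upward move has $\theta_j>1-2\varepsilon$, and a downward move has $\theta_j<1-4\varepsilon$. Using $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we see that either move increases $F$ by at least $\delta\varepsilon-\delta^2=\varepsilon^2/4$. On $[\varepsilon,3]^n$, $F$ exceeds its initial value by at most $n\log(3/\varepsilon)$. So there are at most $4n\varepsilon^{-2}\log(3/\varepsilon)$ moves. Taking $\hat\theta=\theta$ proves the existence of $\tau$.

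It remains to compute the estimates. By (3.5), $\theta_j$ is the $\mu$-mean of a function with values in $[0,1/\varepsilon]$. The logarithm of the density of $\mu$ is concave, and its partial derivatives are bounded in absolute value by $1+1/\varepsilon$. Integration by parts gives

$$
\int p_i\,d\mu=1+\sum_j\int\frac{a_{ij}p_i}{g_j}\,d\mu\le1+n .
$$

So the mass of $\mu$ outside $[0,B]^I$ is at most $I(n+1)/B$, and a polynomially large $B$ suffices. By Theorem 5.1 and Hoeffding's inequality, polynomially many samples make all estimates, at all steps, accurate with probability at least $1-\varepsilon$. □

PROOF OF THEOREM 4.3. The reduction exploits the fact that a typical vector agrees with every element of $C$ in only a few coordinates. Agreement conditions play a similar role in Feige's reduction for set cover [6]. For $\xi\in\mathbb Z_q^q$, put

$$
A(\xi)=\max_{c\in C}\frac{|\{l:\xi_l=c_l\}|}{q}.
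$$

For uniform $\xi$ and $t=\lceil\sqrt q\,\rceil$, a union bound gives

$$
\mathbb P(A(\xi)\ge t/q)\le q^2\binom qtq^{-t}\le q^2/t! .
$$

Hence $\mathbb EA(\xi)\le t/q+q^2/t!$. Given $\eta\in(0,1/4)$ with $1/\eta$ an integer, fix $q$ so large that this bound is at most $\eta$. In case (N) we then have

$$
\sum_e\pi_eA(\sigma(e))\le2\eta\quad\text{for every }\sigma. \tag{5.1}
$$

*The network.* Let $d_v$ be the total weight of the constraints that contain $v$. We may assume that $d_v>0$, and we note that $\sum_vd_v=q$. Set

$$
N=q^2/\eta,\qquad\Theta=q^2N/\eta,\qquad M=|\mathcal V|/\eta^2 .
$$

There is a server $[v,a]$ for each $v\in\mathcal V$ and $a\in\mathbb Z_q$, and a server $[e]$ for each constraint. There are two kinds of chains. Each follows a fixed cycle, and its jobs start at the beginning of the cycle.

- The *clock* of $v$ is a single job. It receives $M$ successive services at $[v,0]$, then $M$ at $[v,1]$, and so on cyclically. Each service has mean $\Theta/M$ and reward $d_v\Theta/(qM)$. So the clock earns $d_v/q$ per unit of service.

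- The *test chain* $(e,c)$, for a constraint $e$ and $c\in C$, has $N$ jobs. Its cycle begins with a service at $[e]$ of mean 1 and reward $\pi_e$. Then, for each $l$ and each $a\ne c_l+b_{e,l}$, it has one service at $[v_{e,l},a]$, of mean $\pi_e/d_{v_{e,l}}$ and reward 0.

The network has polynomial size. The mean work in one cycle of a test chain is at most $1+q(q-1)\le q^2$.

*Case* (Y). Let $\sigma$ be as in (Y), and let $E_0=\{e:\sigma(e)\in C\}$. First advance each clock $v$ to the start of its block of services at $[v,\sigma(v)]$. Then operate in rounds $s=0,1,2,\dots$. In round $s$, each clock performs its $M$ services at $[v,\sigma(v)+s]$ at full rate. The round ends when all clocks have done so.

The round lengths are i.i.d. Each is the maximum of $|\mathcal V|$ variables with mean $\Theta$ and variance $\Theta^2/M$. So its mean is at most

$$
\Theta\big(1+\sqrt{|\mathcal V|/M}\big)=\Theta(1+\eta).
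$$

The clocks earn $\Theta$ per round, and hence at least $1-\eta$ per unit time.

For $s\in\mathbb Z_q$, let $\mathcal N_s$ be the subnetwork formed by the test chains $(e,\sigma(e)+s\mathbf 1)$ with $e\in E_0$. These chains exist because $\mathbf 1\in C$. They never visit the servers $[v,\sigma(v)+s]$, and different values of $s$ give disjoint sets of chains.

Let every chain of $\mathcal N_s$ complete one cycle per unit time. This flow puts load 1 on $[e]$ for $e\in E_0$, and load at most $\sum_{e\ni v}\pi_e/d_v=1$ on $[v,a]$. It also satisfies (3.3) with $\omega=1/\eta$, and its reward is at least $1-\eta$. By Theorem 4.2(a), some policy for $\mathcal N_s$ as in Definition 3.2 earns at least $(1-\eta)^3$.

Run this policy during the rounds congruent to $s$ modulo $q$, and freeze it during the other rounds. It never conflicts with the clocks. The ergodic theorem applies to each $\mathcal N_s$ in its own running time, so the test chains together earn at least $1-3\eta$ per unit time. Therefore

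$$
J^*\ge2-4\eta. \tag{5.2}
$$

*Case* (N). Fix any policy. Define the predictable assignment $\sigma_t$ by letting $[v,\sigma_t(v)]$ be the server at which clock $v$ is located just before time $t$. By (2.1), the expected number of changes of $\sigma_t(v)$ during $[0,T]$ is at most $T/\Theta$.

Let $r_{e,c}(t)$ be the rate of service that $[e]$ gives to chain $(e,c)$. Then $\sum_cr_{e,c}(t)\le1$, and the expected reward of the test chains is

$$
\sum_e\pi_e\sum_c\mathbb E\int_0^Tr_{e,c}(t)\,dt. \tag{5.3}
$$

Fix $e,c$ and $l$, and write $v=v_{e,l}$. Each job visits any two classes of its cycle alternately. So, in any time interval, the numbers of completions of two classes of chain $(e,c)$ differ by at most $N$. Apply this to the class at $[e]$ and the class at $[v,a]$, on each maximal interval during which $\sigma_t(v)$ equals a fixed $a\ne c_l+b_{e,l}$. Sum over these intervals and use (2.1) for both classes. It follows that the expected service that chain $(e,c)$ receives during $[0,T]$ from the server currently occupied by clock $v$ is at least

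$$
\frac{\pi_e}{d_v}\left(\mathbb E\int_0^Tr_{e,c}(t)\,\mathbf 1\{\sigma_t(e)_l\ne c_l\}\,dt-N\Big(\frac T\Theta+1\Big)\right).
$$

This service is unavailable to the clock. Multiply by $d_v/q$ and sum over $e,c$ and $l$. Since $\sum_vd_v/q=1$, the expected reward of all the clocks is at most

$$
T-\sum_e\pi_e\sum_c\mathbb E\int_0^Tr_{e,c}(t)\,\frac{|\{l:\sigma_t(e)_l\ne c_l\}|}{q}\,dt+q^2N\Big(\frac T\Theta+1\Big). \tag{5.4}
$$

Adding (5.3) and (5.4), and using $\sum_cr_{e,c}\le1$, we bound the total expected reward by

$$
T+\mathbb E\int_0^T\sum_e\pi_eA(\sigma_t(e))\,dt+\eta T+q^2N .
$$

By (5.1), $J^*\le1+3\eta$. Together with (5.2), this shows that an approximation with ratio greater than $(1+3\eta)/(2-4\eta)$ distinguishes (Y) from (N). Since $\eta$ is arbitrary, the proof is complete. □

PROOF OF THEOREM 4.4. The upper bound is part of Theorem 4.1. For the lower bound, take the flow $x'$ from the proof of Theorem 4.2(a), with $\omega=1$. Its reward is at least $(1-\varepsilon)L$, and $\sum_km_kx'_k\le I$. Hence some chain $r$ satisfies

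$$
\frac{\sum_{k\in r}w_kx'_k}{\sum_{k\in r}m_kx'_k}\ge\frac{(1-\varepsilon)L}{I}.
$$

Serving a single job of this chain without interruption, with the routing of $x'$, earns the left side. Now let $\varepsilon\to0$.

For hardness, take a graph on $\{1,\dots,n\}$ with independence number $\alpha$, and put $B=n^3$. For each vertex $j$ create one server and one job. The cycle of job $j$ begins with a *long* service at server $j$, with mean and reward both equal to $B^j$. It continues with one *short* service, of mean 1 and reward 0, at the server of each neighbor $k>j$. By (2.1), the expected reward equals the expected total time spent in long services.

Choose a maximum independent set and serve only its jobs, in order of arrival at each server. Long services then never wait, and short services occur only at servers outside the set. Each short visit takes expected time at most $n$. Thus each chosen job spends expected time at most $n^2$ between consecutive long services, whose mean is at least $n^3$. This gives $J^*_{\rm np}\ge\alpha/2$.

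Conversely, fix a nonpreemptive policy and an edge $j<k$. Job $j$ must use server $k$ between any two of its long services. So it completes at most one long service during each long service of job $k$. The expected number of long services that job $k$ starts by time $T$ is at most $T/B^k+1$. By (2.1), the expected time during which both jobs are in long service is at most

$$
B^j(T/B^k+1)\le T/B+B^j .
$$

At any instant, the number of jobs in long service is at most $\alpha$ plus the number of edges among them. Hence $J^*_{\rm np}\le\alpha+n^2/B\le2\alpha$.

The network has $I=n$ servers, and its data have polynomial length. The result follows from Theorem 5.3. □

## APPENDIX: PROOFS OF LEMMAS 4.6 AND 4.7

PROOF OF LEMMA 4.6. A state records the class of each job and whether it is held. Every job can move in every state, and its routing is irreducible, so the chain is irreducible.

Let $n_i$ be the number of jobs at server $i$ that are not held. Give a state the weight

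$$
\prod_in_i!\,\prod_j\phi_j,
$$

where $\phi_j=x_k^jh_j$ if job $j$ is held in class $k$, and $\phi_j=x_k^jm_k$ if it is in service in class $k$.

Fix a state in which job $j$ has class $k$, and let $W$ be the weight of the configuration of the other jobs. The flux out of this state due to job $j$ is $Wx_k^j$, whether or not the job is held. The flux into the state due to job $j$ is also $Wx_k^j$. If the job is in service, this flux comes from the state in which it is held. If the job is held, the equality follows from $\Delta x^j=0$. Thus the weights are stationary.

Expanding the product in (3.4) and using $\int_0^\infty t^ne^{-t}\,dt=n!$ shows that the total weight is $Z$. Summing $Wx_k^j/Z$ over the configurations of the other jobs gives the completion rate $x_k^jZ_{-j}/Z$. □

PROOF OF LEMMA 4.7. Put $H_k=y_k+z_k$. A job in class $k$ stops with probability $y_k/H_k$. With probability $z(k,u)/H_k$, it is served and then receives action $u$. If $H_k=0$, it stops.

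Let $G_k$ be the expected total number of visits to class $k$, including initial ones. Then $G$ is the minimal nonnegative solution of

$$
G_l=N_l+\sum_{k:H_k>0}\sum_uG_k\frac{z(k,u)}{H_k}P(k,u,l).
$$

By the definition of $y$, the vector $H$ is also a solution. Hence $G\le H<\infty$, and every job stops almost surely.

The expected number of jobs that stop in class $k$ is $G_ky_k/H_k\le y_k$ if $H_k>0$, and is zero otherwise. These expectations sum to $\sum_kN_k=\sum_ky_k$. So equality holds for every $k$. □
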